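\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\CONE}{\mathrm{CONE}}

\begin{document}

\title{A short proof of the free energy formula\\ for a copolymer in an emulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the variational formula of den Hollander
and Whittington for the quenched free energy of a directed copolymer in a random
emulsion. It covers all interaction parameters, all densities $p\in(0,1)$ and all block
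sizes with $L_n\to\infty$ and $L_n/n\to0$. The main observation is that one block
crossing can be inserted into another at the last visit of the latter to the interface.
This yields superadditivity in the block size. Concentration of measure then reduces
the formula to a law of large numbers for last-passage percolation. No path entropies,
single-interface model or large deviation principle are needed.

The formula presupposes that upward and downward crossings have the same free energy.
We show that this depends on how steps touching the interface are assigned to blocks,
and we prove a version with directions that holds in either case. Finally, we use the
dual form of the formula to rederive the localization transition.

\medskip\noindent
\emph{AMS subject classifications.} 60K35, 60K37, 82B27.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

A random copolymer near an interface between two solvents can gain energy by staying
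close to the interface, or gain entropy by moving away from it. For a single flat
interface, the resulting phase transition was studied by Garel \emph{et al}
\cite{GHLO} and by Bolthausen and den Hollander \cite{BH}, among many others.
Den Hollander and Whittington \cite{HW} replaced the flat interface by an
\emph{emulsion} of large random blocks. Their central result, \cite[Theorem 1.3.1]{HW},
is a variational formula for the free energy. Their phase diagram is derived from it,
and so are the later refinements by den Hollander and P\'etr\'elis \cite{HP1,HP2}.

The proof in \cite{HW} first computes path entropies and constructs the free energy
of a single-interface model. It combines the two to obtain the free energy in a pair of
blocks, and then passes to the emulsion through a quenched large deviation principle.
This last step is only sketched. For a related model without the corner restriction
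described below, den Hollander and P\'etr\'elis \cite{HP3} give a detailed and much
longer proof. It also goes through path entropies and the single-interface model, and it
assumes $L_n\log n/n\to0$ as well as a strict concavity property.

Our proof rests on a \emph{nesting inequality} for block crossings
(Lemma \ref{l:nest}), which we have not found in the literature. It gives the
existence of the block free energies. It also bounds crossings of every size and
duration with no error term, so that no uniformity estimates are needed when the
blocks are put together.

The other ideas are borrowed. Cutting a crossing at its last visit to the interface
comes from \cite[Lemma 2.2.2]{HW}. Concentration of measure is proposed as an
alternative to large deviations in a remark in \cite[Section 3.1]{HW}, which refers to
Madras and Whittington \cite{MW}, and it is used in \cite{HP3}. Linearising a supremum
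of ratios is a standard device, see Dinkelbach \cite{Di}. Lemma \ref{l:lpp} collects
standard facts on last-passage percolation; compare Bates \cite{Ba} for first-passage
percolation. The local modifications in Lemma \ref{l:freq} follow the method of
van den Berg and Kesten \cite{BK}.

The remainder of this section contains the model and the theorems. Sections \ref{S2}
and \ref{S3} contain the entire proof of the main result, Theorem \ref{t:main}.
Section \ref{S4} applies it to the localization transition.

\subsection{The model}

The monomers $\omega=(\omega_i)_{i\in\N}$ are i.i.d.\ and uniform on $\{A,B\}$.
Independently, the labels $\Omega=(\Omega(x))_{x\in\Z^2}$ are i.i.d., equal to $A$ with
probability $p\in(0,1)$ and to $B$ otherwise. The block $xL+(0,L]^2$ carries the label
$\Omega(x)$. For a polymer of length $n$ we take $L=L_n$, where
\begin{equation}\label{Ln}
L_n\to\infty,\qquad L_n/n\to0 .
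\end{equation}

A \emph{path} makes unit steps up, down and to the right, and is self-avoiding.
Equivalently, it never reverses its previous step. A \emph{crossing of size $L$} is a
path that starts at $(0,0)$, stops on first reaching $(L,L)$ or $(L,-L)$, and in between
stays in the pair of blocks $(0,L]\times(-L,L]$. Its \emph{direction} is $+$ or $-$
accordingly. It begins with a step to the right, and its number of steps is even and at
least $2L$. The set $\cW_{n,L}$ consists of the initial $n$-step pieces of
concatenations of crossings of size $L$. This is the corner restriction of \cite{HW}.

The $i$-th step of a path carries the monomer $\omega_i$. Given $\alpha,\beta\in\R$, the
\emph{weight} of the path is
\[
\exp\big[\alpha\,\#\{A\text{-monomers in }A\text{-blocks}\}
+\beta\,\#\{B\text{-monomers in }B\text{-blocks}\}\big].
\]
The \emph{partition sum} of a set of paths is the sum of their weights. We write $Z_n$
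for the partition sum of $\cW_{n,L_n}$.

A step between heights $0$ and $1$ meets both blocks of the pair, so a convention is
needed. A step of a crossing is assigned to the upper block when
\[
\text{(E) its endpoint has height}>0,\qquad\text{or}\qquad
\text{(M) its midpoint has height}>0,
\]
and to the lower block otherwise. We treat both rules at once.

\subsection{Free energy}

The \emph{type} of a crossing is $t=kl\pm$. Here $\pm$ is the direction, $k$ is the label
of the block that is crossed diagonally, and $l$ is the label of the other block of the
pair. Let $\cT$ be the set of types, and let $Z_t(u,L)$ be the partition sum of the
$u$-step crossings of size $L$ and type $t$. For $a\ge2$, put
$u_L(a)=2\lfloor aL/2\rfloor$ and
\begin{equation}\label{psi}
\psi_t(a)=\lim_{L\to\infty}\frac1{aL}\log Z_t(u_L(a),L).
\end{equation}

A \emph{coarse-grained path} $\Pi$ is a sequence of directions. Started at the origin,
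it reads off from $\Omega$ a sequence of types $t_1(\Pi),t_2(\Pi),\dots$. Let
$\cR^\Omega\subset[0,1]^\cT$ be the closure of the set of all limit points of the
empirical frequencies of these types, as $\Pi$ ranges over the infinite coarse-grained
paths. Changing finitely many labels does not affect $\cR^\Omega$. By the zero-one law,
applied to the events that $\cR^\Omega$ meets a given rational ball, it is a.s.\ equal to
a non-random compact set $\cR(p)$.

\begin{theorem}\label{t:main}
Assume \eqref{Ln} and either rule. Let $(\alpha,\beta)\in\R^2$ and $p\in(0,1)$.\\
(i) The limits \eqref{psi} and $f=f(\alpha,\beta;p)=\lim_{n\to\infty}\frac1n\log Z_n$
exist a.s.\ and in mean, and are finite and non-random. Moreover,
\begin{equation}\label{var}
f=\sup_{a\in[2,\infty)^\cT}\ \sup_{\rho\in\cR(p)}\
\frac{\sum_t\rho_ta_t\psi_t(a_t)}{\sum_t\rho_ta_t}.
\end{equation}
Under {\rm(E)} the directions can be dropped: \eqref{var} holds with $t$ running over the
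four pairs $kl$, where $\psi_{kl}=\psi_{kl+}$ and $\rho_{kl}=\rho_{kl+}+\rho_{kl-}$.\\
(ii) $f$ is convex in $(\alpha,\beta)$.\\
(iii) $f$ is continuous in $p$.\\
(iv) $f(\alpha,\beta;p)=f(\beta,\alpha;1-p)=\frac12(\alpha+\beta)+f(-\beta,-\alpha;p)$.
\end{theorem}

With the directions dropped, this is \cite[Theorem 1.3.1]{HW}. That paper defines
$\psi_{kl}$ through upward crossings and uses it for both directions, asserting in its
Section 2.2.2 that the asymmetry at the interface vanishes in the limit. In Section
\ref{S3.2} we show that the two directions contribute equally under (E), but not under
(M), which is the rule suggested by the explicit path in \cite[Section 4.1.2]{HW}. Under
(M) we therefore claim the formula only with the directions kept. One can also enforce
the symmetry by defining downward crossings, and their weights, as mirror images of
upward ones. The proof in Sections \ref{S2} and \ref{S3.1} is then unchanged and gives
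the four-type formula under either rule.

By (iv), it suffices to study $f$ on $\CONE=\{(\alpha,\beta)\colon\alpha\ge|\beta|\}$.
The $A$-blocks play the role of the open bonds in directed bond percolation on $\Z^2$,
whose critical probability we denote by $p_c$.

\subsection{Supercritical case $p\ge p_c$}

Put $\kappa=\frac12\log5$ and $S_{kl}=\max_\pm\sup_{a\ge2}\psi_{kl\pm}(a)$.

\begin{theorem}\label{t:sup}
Let $p\ge p_c$ and $(\alpha,\beta)\in\CONE$.\\
(i) $f\ge S_{AA}=\frac12\alpha+\kappa$, and $f=S_{AA}$ if and only if $S_{AB}=S_{AA}$.\\
(ii) This happens if and only if $\beta\le\beta_c(\alpha)$, where
$\beta_c(\alpha)\in[0,\alpha]$ does not depend on $p$. The function $\beta_c$ is
continuous, concave, non-decreasing and bounded.\\
(iii) There is an $\alpha^*\in(0,\infty)$ such that $\beta_c(\alpha)=\alpha$ exactly when
$\alpha\le\alpha^*$. The right derivative of $\beta_c$ at $\alpha^*$ lies in $[0,1)$, and
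$f$ is non-analytic at $(\alpha,\beta_c(\alpha))$ for every $\alpha\ge\alpha^*$.
\end{theorem}

This is the transition of \cite[Theorems 1.4.1--1.4.3]{HW}. As in the restatement in
\cite{HP1}, independence of $p$ is claimed for the curve and not for $f$. The slope
discontinuity is the one described in the text of \cite{HW}; the display there has one
minus the slope in place of the slope.

\subsection{Subcritical case $p<p_c$}

Let $\rho^*=\max_{\rho\in\cR(p)}\sum_{l,\pm}\rho_{Al\pm}$ be the largest frequency at
which $A$-blocks can be crossed. Let $F>\frac12\alpha$ be the unique solution of
\begin{equation}\label{F}
\rho^*g(F-\tfrac12\alpha)+(1-\rho^*)\,g(F-\tfrac12\beta)=0,\qquad
g(r)=\log\frac4{e^{2r}-1},
\end{equation}
and put $\bar x=2/(1-e^{\alpha-2F})$ and $\bar y=2/(1-e^{\beta-2F})$.

\begin{theorem}\label{t:sub}
Let $p<p_c$ and $(\alpha,\beta)\in\CONE$.\\
(i) $f\ge F$, with equality if and only if $\psi_{AB\pm}(\bar x)=\psi_{AA\pm}(\bar x)$
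and $\psi_{BA\pm}(\bar y)=\psi_{BB\pm}(\bar y)$ for both directions.\\
(ii) The set $\cD\subset\CONE$ where $f=F$ contains all points of $\CONE$ near the origin,
but not all of $\CONE$. The free energy is non-analytic wherever the interior of $\cD$
borders on $\CONE\setminus\cD$.
\end{theorem}

This corresponds to \cite[Theorems 1.5.1--1.5.2]{HW}. We do not revisit the shape of the
subcritical curves, for which see \cite[Theorem 1.5.3]{HW} and \cite{HP2}.

\section{Preparations}\label{S2}

Sections \ref{S2.1} and \ref{S2.2} deal with the monomers, and Section \ref{S2.3} with
the emulsion. Put $c=|\alpha|+|\beta|+\log3$. The logarithm of the partition sum of a
non-empty set of $u$-step paths lies in $[-cu,cu]$. Changing one monomer changes the
logarithm of any partition sum by at most $c$.

\subsection{Concentration}\label{S2.1}

We use the bounded differences inequality \cite{Mc}. If $X$ is a function of $m$
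independent random variables, and changing any one of them changes $X$ by at most $b$,
then
\begin{equation}\label{McD}
\Pb(|X-\E X|\ge x)\le2e^{-2x^2/(mb^2)},\qquad x>0.
\end{equation}

\begin{lemma}\label{l:conc}
For each $n$, let $(Y_{n,j})_j$ be a family of $e^{o(n)}$ partition sums, over non-empty
sets of paths with at most $Cn$ steps. Suppose that the sets and the block labels are
non-random. Then a.s.\ $\max_j|\log Y_{n,j}-\E\log Y_{n,j}|=o(n)$, and hence
\[
\log\sum_jY_{n,j}=\max_j\E\log Y_{n,j}+o(n).
\]
\end{lemma}

\begin{proof}
Apply \eqref{McD} with $x=\eps n$, sum over $j$, and use the Borel--Cantelli lemma.
\end{proof}

\subsection{Free energies per pair of blocks}\label{S2.2}

Cut a crossing at its last visit to height $0$, and call the two pieces its \emph{head}
and its \emph{tail}. The tail begins with a vertical step in the direction of the
crossing, and all its steps are assigned to the crossed block. Let $Z_t(u,L,s)$ be the
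part of $Z_t(u,L)$ coming from crossings whose head has $s$ steps, and define
\[
q_t(u,L)=\max_s\E\log Z_t(u,L,s),\qquad\text{with }\log0=-\infty.
\]

Crossings exist in both directions for every even $u\in[2L,(L-1)^2]$. Indeed, any
heights $h_1=0$ and $h_2,\dots,h_L\in\{0,\dots,L-1\}$ for the horizontal steps define a
crossing. It has $2L$ steps when all $h_i=0$, and more than $(L-1)^2$ steps when the
$h_i$ alternate between $0$ and $L-1$. Changing one $h_i$ by $1$ changes the number of
steps by at most $2$. Thus
\begin{equation}\label{crude}
|q_t(u,L)|\le cu\qquad\text{for even }u\in[2L,(L-1)^2].
\end{equation}
Lemma \ref{l:conc} shows that a.s., for every $C$,
\begin{equation}\label{Zq}
\log Z_t(u,L)=q_t(u,L)+o(L)\qquad\text{uniformly in even }u\in[2L,CL].
\end{equation}

\begin{lemma}[Nesting]\label{l:nest}
$q_t(u+u',L+L')\ge q_t(u,L)+q_t(u',L')$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\pi'$ be crossings counted by $Z_t(u,L,s)$ and $Z_t(u',L',s')$. Concatenate
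\[
\text{the head of }\pi,\qquad\text{all of }\pi',\qquad\text{the tail of }\pi.
\]
No step is reversed at the junctions, because $\pi'$ begins with a step to the right and
cannot end with a step against its direction. The first two pieces keep their heights,
and the third is moved a distance $L'$ away from the interface. So the result is a
crossing of size $L+L'$, with $u+u'$ steps and a head of $s+s'$ steps, in which every
step keeps its block label. The construction is injective. Therefore
\[
Z_t(u+u',L+L',s+s')(\omega)\ge Z_t(u,L,s)(\omega'')\,Z_t(u',L',s')(\omega'),
\]
where $\omega'=(\omega_{s+1},\dots,\omega_{s+u'})$ and $\omega''$ is $\omega$ with these
entries deleted. Both are i.i.d.\ uniform sequences. Take logarithms and expectations,
and maximise over $s$ and $s'$.
\end{proof}

\begin{lemma}\label{l:psi}
For every $a\ge2$, the limit \eqref{psi} exists a.s.\ and equals
$\lim_Lq_t(u_L(a),L)/(aL)\in[-c,c]$. Moreover, for all $L$ and $u\ge2L$,
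\begin{equation}\label{exact}
q_t(u,L)\le u\,\psi_t(u/L).
\end{equation}
\end{lemma}

\begin{proof}
This is Fekete's argument, with a remainder large enough to absorb the rounding.
Abbreviate $u_L=u_L(a)$. Fix a large $\ell$ and write $L=j\ell+r$ with
$L^{2/3}\le r<L^{2/3}+\ell$. The even number $u'=u_L-ju_\ell$ satisfies
$ar-2<u'\le ar+2j$, so it lies in $[2r,(r-1)^2]$ for large $L$. By Lemma \ref{l:nest} and
\eqref{crude},
\[
q_t(u_L,L)\ge j\,q_t(u_\ell,\ell)-c(ar+2j),\qquad\text{so}\qquad
\liminf_{L\to\infty}\frac{q_t(u_L,L)}L\ge\frac{q_t(u_\ell,\ell)-2c}\ell .
\]
Taking the $\limsup$ over $\ell$ gives convergence, and \eqref{Zq} transfers it to
\eqref{psi}. For \eqref{exact}, divide $jq_t(u,L)\le q_t(ju,jL)$ by $j$ and let
$j\to\infty$.
\end{proof}

\subsection{Coarse-grained paths}\label{S2.3}

For $v\in\R^\cT$, define
\[
G_N(v)=\max_\Pi\sum_{j=1}^Nv_{t_j(\Pi)},\qquad
\gamma_p(v)=\sup_{N\ge1}\frac1N\E G_N(v).
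\]

\begin{lemma}\label{l:lpp}
(i) A.s., $\lim_NG_N(v)/N=\gamma_p(v)=\max_{\rho\in\cR(p)}\rho\cdot v$. For every
$x<\gamma_p(v)$ there a.s.\ is an infinite $\Pi$ with
$\lim_N\frac1N\sum_{j\le N}v_{t_j(\Pi)}>x$.\\
(ii) $p\mapsto\gamma_p(v)$ is continuous.
\end{lemma}

\begin{proof}
(i) The type $t_j(\Pi)$ depends on $\Omega$ only through the $j$-th column of blocks.
Applying \eqref{McD} to the columns, we get $G_N-\E G_N=o(N)$ a.s. Hence
$\limsup G_N/N\le\gamma_p(v)$, and so $\rho\cdot v\le\gamma_p(v)$ on $\cR(p)$.
Conversely, fix $m$, and build $\Pi$ by repeatedly appending a best $m$-step path from
the current endpoint. Each stage uses new columns, so the successive gains are i.i.d.\
copies of $G_m$. The average of $v$ along $\Pi$ thus tends to $\E G_m/m$, and every limit
point $\rho$ of the frequencies along $\Pi$ has $\rho\cdot v=\E G_m/m$. Take the supremum
over $m$.

(ii) Couple the labels for $p$ and $p'$ so that they differ independently with
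probability $\delta=|p-p'|<\frac12$. The probability that some $N$-step coarse-grained
path meets at least $\eps N$ pairs containing a difference is at most
$2^N2^N(2\delta)^{\eps N}$. If $4(2\delta)^\eps<1$, this tends to $0$, and (i) gives
$|\gamma_p(v)-\gamma_{p'}(v)|\le2\eps\max_t|v_t|$.
\end{proof}

\section{Free energy of the polymer}\label{S3}

Section \ref{S3.1} proves Theorem \ref{t:main} with the directions kept, and Section
\ref{S3.2} removes them.

\subsection{Proof of Theorem \ref{t:main}}\label{S3.1}

(i) Let $f^*\in[-c,c]$ denote the right-hand side of \eqref{var}, and put
\[
w_t(\lambda)=\sup_{a\ge2}a\,[\psi_t(a)-\lambda]\in(-\infty,\infty].
\]
By \eqref{exact}, for all $u$, $L$ and $\lambda$,
\begin{equation}\label{qw}
q_t(u,L)\le\lambda u+Lw_t(\lambda).
\end{equation}
Clearing the denominator in \eqref{var}, we see that $f^*\le\lambda$ if and only if
$\rho\cdot w(\lambda)\le0$ for all $\rho\in\cR(p)$, where $0\cdot\infty=0$. Some
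$\rho\in\cR(p)$ has only positive entries, by the law of large numbers along the path with
alternating directions. So Lemma \ref{l:lpp} gives the dual form of the formula:
\begin{equation}\label{dual}
f^*\le\lambda\quad\Longleftrightarrow\quad
w(\lambda)\text{ is finite and }\gamma_p(w(\lambda))\le0 .
\end{equation}

\medskip\noindent
\emph{Reduction to a maximum.} Write $L=L_n$, and fix $\Omega$ and an integer $K\ge3$.
Let $\hat Z_n$ be the partition sum of all concatenations of complete crossings with
between $n$ and $n+KL$ steps in total. An unfinished crossing can be completed in at most
$3L$ steps, by going right as far as possible and then vertically to a corner. Hence
truncation after $n$ steps maps these concatenations onto $\cW_{n,L}$. This map is at most
$3^{KL+1}$-to-one and changes weights by a factor at most $e^{cKL}$. Thus
$\log Z_n=\log\hat Z_n+O(L)$.

Split $\hat Z_n$ according to the directions of the crossings and the times at which
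their heads and tails end. For large $n$ there are at most $2n$ steps and at most $n/L$
crossings, so the number of classes is at most
\[
2^{n/L}\sum_{i\le2n/L}\binom{2n}i\le(2eL)^{2n/L}=e^{o(n)}.
\]
The partition sum of a class is a product of factors $Z_t(u,L,s)$, evaluated at fixed
shifts of $\omega$. Lemma \ref{l:conc} therefore gives, $\omega$-a.s.,
\begin{equation}\label{max}
\log Z_n=\max\Big\{\sum_{j=1}^Nq_{t_j(\Pi)}(u_j,L)\colon\
n\le\sum_{j=1}^Nu_j\le n+KL\Big\}+o(n),
\end{equation}
where the maximum runs over $N\le n/L$, $\Pi$ and $u_1,\dots,u_N$.

\medskip\noindent
\emph{Upper bound.} By \eqref{qw}, the maximum in \eqref{max} is at most
\[
f^*n+cKL+L\max_{N\le n/L}G_N(w(f^*)).
\]
By \eqref{dual} and Lemma \ref{l:lpp}, $\lim_NG_N(w(f^*))/N\le0$ a.s. Since
$n/L\to\infty$, the last term is at most $o(n)$. Hence
$\limsup\frac1n\log Z_n\le f^*$.

\medskip\noindent
\emph{Lower bound.} Let $\lambda<f^*$. By the definition of $f^*$, there are $a_t\ge2$
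such that
\begin{equation}\label{v}
\gamma_p(v)>0,\qquad\text{where }v_t=a_t[\psi_t(a_t)-\lambda].
\end{equation}
By Lemma \ref{l:lpp}, there a.s.\ is a $\Pi$ with $\sum_{j\le N}v_{t_j(\Pi)}\ge0$ for all
large $N$. Follow $\Pi$, spend $u_L(a_t)$ steps on each crossing of type $t$, and stop
after the first crossing that brings the total to at least $n$. For $K\ge\max_ta_t$ this
choice is allowed in \eqref{max}, and it has $N\ge n/(KL)\to\infty$. By Lemma
\ref{l:psi}, for each of the eight types,
\[
q_t(u_L(a_t),L)=\lambda u_L(a_t)+Lv_t+o(L).
\]
Summing along $\Pi$, we get $\log Z_n\ge\lambda n-o(n)$. Let $\lambda\uparrow f^*$ along a
sequence. This proves \eqref{var}. Convergence in mean follows from boundedness.

\medskip\noindent
(ii) By H\"older's inequality, $\log Z_n$ is convex in $(\alpha,\beta)$.

\medskip\noindent
(iii) Neither $\psi_t$ nor $w_t$ depends on $p$. If $\lambda<f(p)$, then \eqref{v}
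persists for $p'$ near $p$ by Lemma \ref{l:lpp}(ii), and so $f(p')>\lambda$. If
$\lambda>f(p)$, then $w_t(\lambda)\le w_t(f(p))-2(\lambda-f(p))$ for all $t$, and so
$\gamma_p(w(\lambda))<0$. This also persists for $p'$ near $p$, and \eqref{dual} gives
$f(p')\le\lambda$.

\medskip\noindent
(iv) For the first identity, exchange $A$ and $B$ in both $\omega$ and $\Omega$. For the
second, divide the weight of each path by the exponential of
\[
\alpha\,\#\{i\le n\colon\omega_i=A\}+\beta\,\#\{i\le n\colon\omega_i=B\}
=\tfrac12(\alpha+\beta)n+o(n).
\]
What remains is its weight for the parameters $(-\beta,-\alpha)$, with $A$ and $B$
exchanged in $\omega$ only.

\subsection{The direction of a crossing}\label{S3.2}

Clearing the denominator as before, we see that the four-type supremum is at most
$\lambda$ if and only if $\sum_{k,l}\rho_{kl}w_{kl+}(\lambda)\le0$ for all
$\rho\in\cR(p)$. So it remains to show that $w_{kl+}=w_{kl-}$ under (E).

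Under (E), the reflection $h\mapsto1-h$ of the heights exchanges the steps assigned to
the upper and the lower block. Reflect a crossing of size $L$, and put a right step and
an up step in front of it. If the original direction was $+$, also append two down steps.
This maps crossings of type $t=kl\pm$ injectively to crossings of size $L+1$ and type
$t'=kl\mp$, and every old step keeps its block label. Hence, with $d=2$ or $d=4$,
\[
Z_{t'}(u+d,L+1)(\omega)\ge e^{-4c}\,Z_t(u,L)(\omega_3,\omega_4,\dots).
\]
Take $u=u_L(a)$. By \eqref{psi}, \eqref{Zq} and \eqref{qw}, we get
$a\psi_t(a)\le\lambda a+w_{t'}(\lambda)$. Thus $w_t\le w_{t'}$ for both directions, which
completes the proof of Theorem \ref{t:main}. \qed

\medskip\noindent
{\bf Remark.} Under (M) this symmetry fails. Take $\alpha\ge4\beta$, $\beta>20\log3$ and
$\lambda=\frac12\alpha+\frac14\beta+\log3$.

In type $AB-$, every visit to the $B$-block lasts at least three steps and occurs among
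the first $u-L$ steps. So a monomer in a maximal $B$-run of $\omega$ of length at most $2$
can be matched only if an $A$ adjacent to that run is mismatched. Each mismatched $A$
costs $\alpha$ and serves at most four such monomers, so this never pays. The remaining
$B$'s have density $\frac14$. Hence
$q_{AB-}(u,L)\le u\log3+\frac12\alpha u+\frac14\beta(u-L)$, and
$w_{AB-}(\lambda)\le-\frac14\beta$.

In type $AB+$, let the path move right at height $0$ while the monomers are $B$. At an
$A$ it steps up and then moves right at least once. It steps down at the first
opportunity for which the monomer after the down step is a $B$. All $A$'s are matched,
and on average a cycle has $6$ steps, $4$ right steps and $2$ matched $B$'s. After $L$
right steps, go straight up. This crossing has $\frac52L+o(L)$ steps and
$\frac12L+o(L)$ matched $B$'s. By \eqref{Zq} and \eqref{qw},
$w_{AB+}(\lambda)\ge-\frac18\beta-\frac52\log3>w_{AB-}(\lambda)$.

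\section{Analysis of the critical curve}\label{S4}

By \eqref{dual}, locating the transition requires information on $w$ and on $\gamma_p$.
Sections \ref{S4.1} and \ref{S4.2} supply it, and Sections \ref{S4.3} and \ref{S4.4} prove
Theorems \ref{t:sup} and \ref{t:sub}. Put $\lambda_A=\frac12\alpha$ and
$\lambda_B=\frac12\beta$. The function $g$ in \eqref{F} decreases from $\infty$ to
$-\infty$ on $(0,\infty)$ and vanishes at $\kappa$.

\subsection{Path entropies}\label{S4.1}

\begin{lemma}\label{l:ent}
Let $(\alpha,\beta)\in\R^2$, $t=kl\pm$ and $r>0$. Then $w_t(\lambda_k+r)\ge g(r)$.
Equality holds if $k=l$. It also holds if $|\alpha|+|\beta|$ is small enough, locally
uniformly in $r$.
\end{lemma}

\begin{proof}
Measure heights in the direction of the crossing. A \emph{unit} is a right step followed
by a vertical run of signed length $x\in\Z$. With $z=e^{-r}$, its generating function is
\[
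m(r,\xi)=\sum_xz^{1+|x|}\xi^x=\frac{z(1-z^2)}{(1-z\xi)(1-z/\xi)},\qquad z<\xi<1/z.
\]
Choose $\xi=\cosh r$. Then $1-z\xi=z(\xi-z)=\frac12(1-z^2)$, which gives
\begin{equation}\label{tilt}
m(r,\xi)=\xi e^{g(r)},\qquad \xi\,\partial_\xi\log m(r,\xi)=1,\qquad
\frac{m(r,1)}{m(r,\xi)}=\frac{(1+z)^2}{2(1+z^2)}<1.
\end{equation}

For the upper bound, let $\eta=0$ if $k=l$ and $\eta=|\alpha|+|\beta|$ otherwise. By
\eqref{tilt}, we may assume that $\eta<r$ and $m(r-\eta,1)\le m(r,\xi)$. A head consists
of $j$ units for some $j\le L$. The tail then consists of a vertical run and $L-j$ units,
with total displacement $L$. Summing over all crossings in the given direction, with $u$
steps of which $s$ are in the head, we get
\[
\sum e^{\eta s-ru}\le\sum_{j=1}^Lm(r-\eta,1)^j\,\frac{\xi^{-L}m(r,\xi)^{L-j}}{1-z\xi}
\le\frac{Le^{Lg(r)}}{1-z\xi}.
\]
Now $\E\log Z_t(u,L,s)$ is at most $\lambda_ku+\eta s$ plus the logarithm of the number of
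crossings counted. So $q_t(u,L)\le(\lambda_k+r)u+Lg(r)+O(\log L)$, and
$w_t(\lambda_k+r)\le g(r)$.

For the lower bound, concatenate $L$ i.i.d.\ units with law $z^{1+|x|}\xi^x/m(r,\xi)$.
Their mean displacement is $1$, by \eqref{tilt}. Put $d=\lceil\eps L\rceil$. With
probability tending to $1$, the path has $O(L)$ steps and its height after $j$ units
differs from $j$ by less than $d$, for all $j\le L$. Among these paths, keep those with
the most likely pair $(u,h)$ of number of steps and final height. Their total probability
is $e^{-o(L)}$, and each has probability $e^{-ru-Lg(r)}\xi^{h-L}$. So there are at least
$e^{ru+Lg(r)-O(d)}$ of them. Put one right step and $d$ vertical steps in front, and append
$2d-1$ right steps and $L+d-h$ vertical steps. This produces crossings of size $L+2d$
whose head is a single step. Hence
\[
q_t(u+O(d),L+2d)\ge(\lambda_k+r)u+Lg(r)-O(d).
\]
Apply \eqref{qw}, and let $L\to\infty$ and then $\eps\downarrow0$.
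\end{proof}

\subsection{Frequencies of mixed pairs}\label{S4.2}

A coarse-grained step of type $kl\pm$ will be called a $k$-step, or a $kl$-step. We use
the following fact from Durrett \cite[Section 7]{Du}: for $p<p_c$, the probability that
some coarse-grained path from the origin begins with $m$ $A$-steps decays exponentially
in $m$.

\begin{lemma}\label{l:freq}
(i) $\rho^*=1$ for $p\ge p_c$, and $0<\rho^*<1$ for $p<p_c$.\\
(ii) There is a probability vector $\bar\rho$ on $\cT$ with
$\bar\rho\cdot v\le\gamma_p(v)$ for all $v$, such that
$\sum_{l,\pm}\bar\rho_{Al\pm}=\rho^*$ and $\bar\rho_{AB\pm}>0$. If $p<p_c$, then also
$\bar\rho_{BA\pm}>0$.
\end{lemma}

\begin{proof}
(i) A fixed path shows that $\rho^*\ge p$. For $p>p_c$, an infinite path of $A$-steps
exists with positive probability, so $\rho^*=1$. Lemma \ref{l:lpp}(ii) extends this to
$p_c$. For $p<p_c$, the expected number of sites reached by $m$ $A$-steps is at most
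$Ce^{-\nu m}$, for some $C\ge1$ and $\nu>0$. Since the columns are independent, the
probability that some $N$-step path has at most $\eps N$ $B$-steps is at most
$\sum_{i\le\eps N}\binom Ni2^iC^{i+1}e^{-\nu(N-i)}$. This tends to $0$ for small $\eps$.

(ii) Give an $N$-step path the \emph{score} $(N_A,N_{BA})$, which counts its $A$-steps and
its $BA$-steps. Order scores lexicographically, and select the path of maximal score that
comes first in some fixed list. Take a limit point of its expected type frequencies as
$N\to\infty$, and average over the two directions. This defines $\bar\rho$. Since
$\gamma_p$ is invariant under reversal of the directions, only the positivity claims need
proof.

Put $\delta=\min(p,1-p)^4$. If overwriting at most four given labels by given values maps
one event into another, then the second has at least $\delta$ times the probability of
the first. We apply this to events on which a given path $\Pi$ is selected, and then sum
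over $\Pi$ and over the steps involved. Note that distinct coarse-grained sites have
disjoint pairs of blocks.

If step $i$ of $\Pi$ is an $AA$-step, set its uncrossed block to $B$. The score of $\Pi$ is
unchanged and no score increases, so $\Pi$ is still selected. Hence
$\E N_{AB}\ge\delta\,\E N_{AA}$, which gives $\bar\rho_{AB\pm}>0$.

Next, suppose that $i<j$ are successive $B$-steps of $\Pi$ and that both are $BB$-steps.
Set the uncrossed block of step $i$ and the crossed block of step $j$ to $A$. Set both
blocks to $B$ at the site that step $i$ would reach in the opposite direction. The score
of $\Pi$ rises by $(1,1)$. No score rises by more, except for paths crossing both new
$A$-blocks. For such a path, $j\ge i+2$ and step $i+1$ is a $BB$-step. Its steps
$i,\dots,j-1$ therefore score at most $(j-i-1,0)$, whereas those of $\Pi$ join the same
two sites and score $(j-i-1,1)$. So such a path is not optimal. Thus $\Pi$ is still
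selected, and its step $i$ is now a $BA$-step.

It follows that the expected number of such pairs with $j-i\le K$ is at most
$K\delta^{-1}\E N_{BA}$. Of all pairs of successive $B$-steps, at most $N/K$ have $j-i>K$,
and at most $2N_{BA}$ contain a $BA$-step. Hence
\[
N-\E N_A-1\le N/K+(2+K/\delta)\,\E N_{BA}.
\]
For $p<p_c$, choose $K>1/(1-\rho^*)$ to get $\bar\rho_{BA\pm}>0$.
\end{proof}

Let $(\alpha,\beta)\in\CONE$, and define $F$ by \eqref{F} for every $p$. For $p\ge p_c$
this gives $F=\frac12\alpha+\kappa$. By Lemmas \ref{l:ent} and \ref{l:freq},
$\bar\rho\cdot w(\lambda)>0$ for $\lambda_A<\lambda<F$, so $f\ge F$ by \eqref{dual}. The
same argument at $\lambda=F$ shows that
\begin{equation}\label{strict}
f>F\quad\text{if }w_t(F)>g(F-\lambda_k)\text{ for some }t=kl\pm
\text{ with }\bar\rho_t>0.
\end{equation}

\subsection{Supercritical case: proof of Theorem \ref{t:sup}}\label{S4.3}

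(i) We have $S_{kl}\le\lambda$ if and only if $w_{kl\pm}(\lambda)\le0$ for both directions.
So Lemma \ref{l:ent} gives $S_{BB}\le S_{AA}=F\le S_{AB}$. If $S_{AB}>S_{AA}$, then $f>F$
by \eqref{strict}.

For the converse, take a crossing of type $BA\pm$. Insert a right step after its head,
reflect its tail in height $0$, and add a final vertical step. The result crosses the
other block of the pair, and has size $L+1$. The weight of the head is unchanged, and the
mean reward per step of the tail rises from $\frac12\beta$ to $\frac12\alpha$. Hence
$q_{AB\mp}(u+2,L+1)\ge q_{BA\pm}(u,L)-2c$, and $S_{BA}\le S_{AB}$ by Lemma \ref{l:psi}.
Thus, if $S_{AB}=S_{AA}$, then \eqref{var} gives $f\le\max_{k,l}S_{kl}=S_{AA}$.

\medskip\noindent
(ii) The function $S_{AB}$ is finite and convex on $\R^2$, and non-decreasing in $\beta$.
So the set
\[
\cK=\{(\alpha,\beta)\in\R^2\colon S_{AB}\le\tfrac12\alpha+\kappa\}
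\]
is closed, convex and stable under lowering $\beta$. It contains a neighbourhood of the
origin, by Lemma \ref{l:ent}. It contains $(\alpha,0)$ for $\alpha\ge0$, because there
$Z_{AB\pm}\le Z_{AA\pm}$.

It contains no point with $\beta>24\kappa$. To see this, let $L$ be even. Go right, up and
right to $(2,1)$, and read the next $2(L-2)$ monomers in groups of four. If a group begins
with $BB$, go down, right, up, right. Otherwise go up, right, down, right. Finally go
straight up to $(L,L)$. This crossing of type $AB+$ has $3L-2$ steps. It matches every $A$
after the first step, and at least $\frac18L-o(L)$ $B$'s. By \eqref{Zq} and \eqref{exact},
\begin{equation}\label{large}
S_{AB}\ge\tfrac12\alpha+\tfrac1{24}\beta\qquad\text{for }\beta\ge0.
\end{equation}

Consequently, $b(\alpha)=\max\{\beta\colon(\alpha,\beta)\in\cK\}$ is a concave function from
$[0,\infty)$ to $[0,24\kappa]$ with $b(0)>0$. It is continuous because it is concave and
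$\cK$ is closed, and non-decreasing because it is concave and bounded below. Put
$\beta_c(\alpha)=\min\{\alpha,b(\alpha)\}$.

\medskip\noindent
(iii) The concave function $b(\alpha)-\alpha$ is positive at $0$ and tends to $-\infty$, so
it has a unique zero $\alpha^*$. The right derivative of $b$ at $\alpha^*$ is at most
$(\alpha^*-b(0))/\alpha^*<1$. For $\alpha\ge\alpha^*$, every disc around
$(\alpha,\beta_c(\alpha))$ contains an open set on which $f=\frac12\alpha+\kappa$, and also a
point where this equality fails. So $f$ is analytic on no such disc. \qed

\subsection{Subcritical case: proof of Theorem \ref{t:sub}}\label{S4.4}

(i) Suppose that $w_t(F)=g(F-\lambda_k)$ for all $t=kl\pm$. Since
$g(F-\lambda_A)\ge g(F-\lambda_B)$, the number $\gamma_p(w(F))$ is then the left-hand side
of the first equation in \eqref{F}, and \eqref{dual} gives $f\le F$. Together with
\eqref{strict} and Lemmas \ref{l:ent} and \ref{l:freq}, this shows that
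\begin{equation}\label{crit}
f=F\quad\Longleftrightarrow\quad w_{kl\pm}(F)=w_{kk\pm}(F)\ \text{ for all }k,l,\pm.
\end{equation}
It remains to express this in terms of $\theta_t(a)=a\psi_t(a)$.

The function $\theta_t$ is concave. Indeed, let $a=x_1a_1+x_2a_2$ with $x_1,x_2>0$ and
$x_1+x_2=1$. Put $L_i=\lfloor x_i(L-L^{2/3})\rfloor$ and $r=L-L_1-L_2$. The even number
$u_L(a)-u_{L_1}(a_1)-u_{L_2}(a_2)$ exceeds $2r-2$ and is $O(r)$. So Lemma \ref{l:nest} and
\eqref{crude} give $\theta_t(a)\ge x_1\theta_t(a_1)+x_2\theta_t(a_2)$.

For $a>2$ we therefore have $\theta_t(a)=\min_\lambda[w_t(\lambda)+\lambda a]$. By Lemma
\ref{l:ent}, which also shows that $w_t=\infty$ on $(-\infty,\lambda_k]$,
\[
\theta_{kl\pm}(a)\ge\theta_{kk\pm}(a)
=\lambda_ka+\log2+\tfrac12\big[a\log a-(a-2)\log(a-2)\big].
\]
The right-hand side is smooth and strictly concave. Its slope equals $F$ at
$\bar a=\bar x$ if $k=A$, and at $\bar a=\bar y$ if $k=B$. (Clearing the denominator once
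more, we see that $F$ and $(\bar x,\bar y)$ are the value and the maximiser of the
variational problem that defines $F$ in \cite[Section 1.5]{HW}.)

If $w_{kl\pm}(F)=w_{kk\pm}(F)$, then
$\theta_{kl\pm}(\bar a)\le w_{kk\pm}(F)+F\bar a=\theta_{kk\pm}(\bar a)$, so the two
functions agree at $\bar a$. Conversely, if they agree at $\bar a$, then a supporting line
of $\theta_{kl\pm}$ at $\bar a$ also supports $\theta_{kk\pm}$. It thus has slope $F$, and
so $w_{kl\pm}(F)=w_{kk\pm}(F)$.

\medskip\noindent
(ii) By the implicit function theorem, $F$ is analytic, and $F=\kappa$ at the origin. Near
the origin, Lemma \ref{l:ent} and \eqref{crit} give $f=F$. For $\alpha=\beta>24\kappa$ we
have $F=\frac12\alpha+\kappa<S_{AB}$ by \eqref{large}, so $f>F$ by \eqref{strict}.
Non-analyticity follows as in Section \ref{S4.3}. \qed

\end{document}
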